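\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nrm}[1]{\|#1\|_2}
\newcommand{\fro}[1]{\|#1\|_{\mathsf F}}
\newcommand{\lp}[1]{\|#1\|_{S_p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Arithmetic Lower Bounds for Spectral and\\ Schatten-\texorpdfstring{$p$}{p} Low Rank Approximation}
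\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krylov iteration finds a $1+\varepsilon$ approximate rank-one approximation of an $n\times n$ matrix, in the spectral norm, with $O(n^2\log n/\sqrt{\varepsilon})$ arithmetic operations. Woodruff asked in 2014 whether input-sparsity time is possible. The known lower bounds count queries or rounds, and all of them are consistent with time $O(n^2)$.

We prove a matching lower bound of $\Omega(n^2\log n/\sqrt\varepsilon)$ on the \emph{number of arithmetic operations}, for $\varepsilon\ge n^{-1/2+c}$. It holds for adaptive linear circuits. Such a circuit forms linear combinations of the entries, stores as many of them as it likes, and inspects a subquadratic number of them to choose its later coefficients. The model contains Krylov methods with fast rectangular matrix multiplication, sparse and Fourier sketches, coordinate descent, and their combinations. For these algorithms the answer to Woodruff's question is no.

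In the same model we show that the $\sqrt p\,n^{2+o(1)}$ running time of Kacham and Woodruff for Schatten-$p$ low rank approximation is optimal up to $n^{o(1)}$. We also show that the $O(n^2\sqrt\kappa\log n)$ operation count of conjugate gradients is optimal up to a constant, for $\kappa$ up to a small power of $n$.
\end{abstract}

\section{Introduction}
In Low Rank Approximation (LRA) we are given an $n\times n$ matrix $A$, a rank $k$ and an accuracy $\varepsilon$. We must output $V\in\R^{n\times k}$ with orthonormal columns such that
\begin{equation}\label{eq:lra}
\lp{A(I-VV\T)}\le(1+\varepsilon)\lp{A-A_k}.
\end{equation}
Here $A_k$ is the truncated Singular Value Decomposition (SVD) and $\lp{\cdot}$ is the $\ell_p$ norm of the singular values. The case $p=\infty$ is spectral LRA. An algorithm that outputs a factored rank-$k$ approximation also solves \eqref{eq:lra}, since we can take $V$ to span its row space.

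For $p=2$, Clarkson and Woodruff \cite{CW} solve the problem in time $O(\nnz(A))+n\poly(k/\varepsilon)$, where $\nnz(A)$ counts the nonzero entries. Open Question~1 in Woodruff's monograph \cite{Woo} asks for the same running time when $p=\infty$. This paper shows that the techniques developed for LRA cannot achieve it, and determines the best running time that they can achieve.

\subparagraph*{Algorithms.}
Block Krylov iteration \cite{MM} solves spectral LRA by multiplying $A$ with an $n\times k$ matrix $O(\log n/\sqrt\varepsilon)$ times. For finite $p$ there are the sketching algorithms of Li and Woodruff \cite{LW} and the iterative algorithm of Bakshi, Clarkson and Woodruff \cite{BCW}. Kacham and Woodruff \cite{KW24} showed that minimizing matrix-vector products does not minimize time. Using larger blocks and fast rectangular matrix multiplication, they obtain time $\sqrt p\,n^{2+o(1)}$ whenever $k\le\varepsilon n^{\alpha}$. Here $\alpha$ is the dual exponent of matrix multiplication, which is now known to be at least $1/2$ \cite{Uzn}. They gain further by running Krylov iteration inside a sketch. It is natural to ask how much more such combinations can give.

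\subparagraph*{Lower Bounds.}
The number of matrix-vector products needed is by now well understood. See \cite{SER,BHSW} for eigenvalue problems, \cite{BN,Zhang} for LRA and \cite{DEM} for linear systems. For general linear measurements $\ip{M}{A}$, Kacham and Woodruff \cite{KW23} bound the number of adaptive rounds. Table~\ref{tab:prior} summarizes the results for spectral LRA.

\begin{table}[t]
\centering
\begin{tabular}{lll}\toprule
 & Resource counted & Lower bound\\\midrule
Bakshi and Narayanan \cite{BN} & matrix-vector products & $\Omega(\log n/\sqrt\varepsilon)$\\
Kacham and Woodruff \cite{KW23} & rounds of $n^{2-c}$ linear measurements & $\Omega(\log n/\log\log n)$\\
This paper & operations of an adaptive linear circuit & $\Omega(n^2\log n/\sqrt\varepsilon)$\\\bottomrule
\end{tabular}
\caption{Lower bounds for rank-one spectral LRA of an $n\times n$ matrix.}
\label{tab:prior}
\end{table}

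\subparagraph*{Comparison.}
Bounds on products and rounds do not give bounds on time, because neither has to cost $n^2$ operations. A sparse sketch performs $\poly(k/\varepsilon)$ products in one pass over $A$. Fast matrix multiplication performs $\sqrt n$ arbitrary products in $n^{2+o(1)}$ operations. One Gauss--Seidel sweep makes $n$ adaptive rounds of measurements in $O(n^2)$ operations. An algorithm may also precompute linear combinations of the entries that make its later rounds cheaper.

\subparagraph*{Our Model.}
We therefore charge for individual operations. An \emph{adaptive linear circuit} starts with one register for each entry of $A$. In one step it either forms a linear combination of two registers or \emph{reveals} the value of a register. The coefficients may be arbitrary functions of all the values revealed so far, and computing these functions is free. Memory is unlimited. The choice of which registers to combine is made in advance, and can be changed at the price of one pass over the input. Definition~\ref{def:model} gives the details.

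The essential restriction is that the number $R$ of revealed values is subquadratic. In an iterative method these values are the entries of the iterates. In a sketching method they are the entries of the sketch.

\subparagraph*{Our Approach.}
We cut the computation into epochs of $\Theta(n^2)$ operations, in the style of Hong and Kung \cite{HK}. Everything measured during an epoch lies in a subspace of matrices that is determined when the epoch begins and has at most half of the full dimension. Inside this subspace the algorithm may be adaptive for as long as it likes.

The hard input is a Wigner matrix with a planted vector $u$, as in \cite{SER}. We show that an entire epoch multiplies the Fisher information about $u$ by only $1+O(\sqrt\varepsilon)$, up to an additive term. This is the order of the gain from a single Krylov step. The reason is that information about $u$ can only be gathered evenly over all directions of $\R^n$, whereas a subspace of half the dimension can make use of only half of the directions. Thus the feedback within an epoch dies out geometrically.

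Our main tool is the integration by parts that underlies the van Trees inequality \cite{GL}. The recurrence that we obtain resembles the state evolution used in lower bounds for first order methods \cite{CMW}.

\subsection{Our Results}
Below, $c>0$ is any fixed constant, and the implied constants may depend on it.

\begin{theorem}[Informal, Theorem~\ref{thm:spectral}]
Let $k\le n/2$ and $n^{-1/2+c}\le\varepsilon\le1$. An adaptive linear circuit for spectral LRA with $R\le n^{2-c}\varepsilon^{3/2}$ needs $\Omega(n^2\log n/\sqrt\varepsilon)$ operations.
\end{theorem}

Block Krylov iteration matches this up to a constant for constant $k$. The range of $\varepsilon$ is the natural one. At $\varepsilon=n^{-1/2}$ the bound reaches $n^{9/4}$, and a full SVD takes over because $\omega\le9/4$ \cite{OAI}.

Take $k=1$ and let $1/\varepsilon$ be a small power of $n$. It follows that no circuit with $n^{2-c}\poly(k/\varepsilon)$ reveals can run in $\nnz(A)^{1+o(1)}+n^{2-c}\poly(k/\varepsilon)$ operations. Even a constant factor approximation needs $\Omega(n^2\log n)$ operations (Theorem~\ref{thm:constant}).

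\begin{theorem}[Informal, Theorem~\ref{thm:schatten}]
Let $4\log n\le p\le n^{1/2-c}$ and $\varepsilon\le1/p$. An adaptive linear circuit for Schatten-$p$ LRA with $R\le n^{2-c}p^{-3/2}$ needs $\Omega(n^2\sqrt{p\log n})$ operations.
\end{theorem}

Hence the factor $\sqrt p$ in the running time of \cite{KW24} cannot be removed. The same method applies to linear systems.

\begin{theorem}[Informal, Theorem~\ref{thm:cg}]
Let $\kappa$ lie between a large constant and $n^{c/20}$. An adaptive linear circuit with $R\le n^{2-c}$ that solves positive definite systems of condition number $\kappa$ to accuracy $1/n$, with high probability, needs $\Omega(n^2\sqrt\kappa\log n)$ operations.
\end{theorem}

This matches conjugate gradients. It also shows that the threshold $1/4$ in the averaged condition number of Derezi\'nski and Sidford \cite{DS} cannot be lowered in this model (Corollary~\ref{cor:avg}). Finding the best threshold is posed as an open problem in \cite[Section~2.4]{Simons}.

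\subsection{Implications to Practice}
Sketching, subsampling, blocking and asynchronous updates can all give large speedups when the spectrum decays. Our results say that on a flat spectrum no combination of them improves on Lanczos by more than a constant factor. The proof only counts epochs, so this remains true if a constant fraction of the matrix fits in fast memory and only the loads are charged.

The results are for a restricted model, and Woodruff's question for unrestricted RAM algorithms remains open. We do not cover methods that treat $\Omega(n^2)$ numbers nonlinearly. These include the SVD, and also Kaczmarz or stochastic gradient steps on single rows, whose iterates expose those rows. We also do not cover methods that frequently choose what to read from the data, such as greedy coordinate descent.

\section{Preliminaries}
\subsection{Notation}
We write $\nrm{\cdot}$ for the Euclidean and spectral norms, and $\sigma_i(A)$ for the $i$-th largest singular value. The space $\Sym_n$ of symmetric matrices has dimension $n(n+1)/2$. Its inner product is $\ip XY=\tr(XY)$, with norm $\fro{\cdot}$. The symbol $\preceq$ denotes the semidefinite order. Logarithms are natural and all functions are Borel measurable.

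\subsection{Adaptive Linear Circuits}
\begin{definition}\label{def:model}
An \emph{adaptive linear circuit} starts with $n^2$ registers holding the entries of the input matrix. Its \emph{transcript} consists of a random seed, any side input (such as the right hand side of a linear system), and the values revealed so far. A quantity is \emph{known} if it is a function of the current transcript. There are two instructions:
\begin{enumerate}
\item Create a register holding $c_0+c_1x_1+c_2x_2$, where $x_1,x_2$ are existing registers and $c_0,c_1,c_2$ are known.
\item \emph{Reveal} a register, that is, append its value to the transcript.
\end{enumerate}
The \emph{wiring} is the sequence of instruction types together with the registers that they read. It must be known at the start. At any time the circuit may \emph{rewire}, that is, replace the rest of the wiring by any known one. The output must be known at the end. The \emph{cost} is the number of instructions plus $n^2$ times the number of rewirings.
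\end{definition}

When we speak of the number of operations we mean this cost. Bounds on the cost and on the number of reveals are assumed to hold on all inputs. This can be enforced by stopping the circuit when it exceeds them.

Many algorithms fit this definition.
\begin{itemize}
\item A bilinear algorithm for $AX$, with $X$ known, is a sequence of instructions of the first type. So Block Krylov iteration with block size $b$ and depth $d$ is a circuit with $O(nbd)$ reveals, whichever multiplication algorithm it uses. Its orthogonalizations and small SVDs are free.
\item A sketch $SAT$ is computed by instructions of the first type. It can then be revealed, or kept in registers and multiplied with known vectors. Each stage of data-dependent sampling takes one rewiring.
\item Cyclic and randomized coordinate descent reveal one value for each row that they process.
\item Stochastic gradient methods with batches of $b$ rows reveal $O(n^2/b)$ values per pass.
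\end{itemize}

\subsection{The Spiked Wigner Model}\label{sec:spiked}
Let $W\in\Sym_n$ have independent centered Gaussian entries, with variance $1/n$ above the diagonal and $2/n$ on it. Then $\sqrt{n/2}\,W$ is a standard Gaussian vector in $\Sym_n$. Let $u,g_0\sim N(0,I_n)$ be independent of each other and of $W$. For parameters $\theta>0$ and $s\ge0$, put
\begin{equation}\label{eq:spiked}
A=\frac\theta n\,uu\T+W,\qquad z=su+g_0 .
\end{equation}
The vector $z$ is a side input, and is needed only for linear systems. We use the standard bound \cite[Theorem~II.11]{DaSz}
\begin{equation}\label{eq:goe}
\Pr[\nrm W\ge2+x]\le2e^{-nx^2/4}\qquad(x>0).
\end{equation}
The next two lemmas are quantitative forms of well known facts. We prove them in Appendix~\ref{app:rmt}.

\begin{lemma}\label{lem:outlier}
Let $\theta=1+\delta$ with $0<\delta\le1/100$, and suppose that $\delta^2\sqrt n$ exceeds a large absolute constant. With probability at least $0.9$,
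\[
\nrm W\le2+0.1\delta^2,\qquad\lambda_{\max}(A)\ge2+0.9\delta^2,\qquad\nrm A\le4 .
\]
\end{lemma}

\begin{lemma}\label{lem:resolvent}
Let $1/2\le\xi\le1-n^{-1/40}/2$, let $H=(\xi+1/\xi)I-W$, and let $e$ be a unit vector independent of $W$. With probability $1-O(n^{-1/4})$, the matrix $H$ is positive definite and
\[
|e\T H^{-1}e-\xi|\le n^{-1/4},\qquad\Big|\nrm{H^{-1}e}-\frac{\xi}{\sqrt{1-\xi^2}}\Big|\le n^{-1/4}.
\]
\end{lemma}

\section{A Lower Bound on the Number of Epochs}\label{sec:epochs}
\subsection{From Circuits to Epochs}
A \emph{$(t,D,R)$-algorithm} has access to $A\in\Sym_n$ and works in at most $t$ epochs. At the start of an epoch it chooses a subspace of $\Sym_n$ of dimension at most $D$. During the epoch it adaptively picks matrices $M$ from that subspace and learns $\ip MA$. It makes at most $R$ measurements in total. Each choice may depend on a random seed, on the side input and on all earlier answers.

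\begin{lemma}\label{lem:simulation}
Suppose that a circuit of cost $T$ with $R$ reveals is run on an input that is a fixed affine function of $A\in\Sym_m$ and has size at least $m\times m$. For every integer $D$ with $2\le D\le m^2$, it can be simulated by a $(t,D,R)$-algorithm with $t\le1+3T/D$.
\end{lemma}
\begin{proof}
By induction, each register holds $\ip MA+c_0$ for some $M\in\Sym_m$ and $c_0\in\R$ that are known when the register is created. Call $M$ the form of the register.

Start a new epoch after $\lfloor D/2\rfloor\ge D/3$ instructions, and also at each rewiring. This gives at most $1+3T/D$ epochs. At the start of an epoch, the wiring tells us which existing registers the next $\lfloor D/2\rfloor$ instructions read. There are at most $D$ of them, and their forms are known. Whatever coefficients are chosen later, every register created or revealed during the epoch has its form in their span.
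\end{proof}

\subsection{Main Theorem}
\begin{theorem}\label{thm:main}
Let $0<\gamma\le1/2$, $R\ge1$ and $D+R\le\gamma n(n+1)/2$. Put
\[
\tau=\theta^2\Big(1+\frac1{\gamma n}\Big),\qquad\nu=s^2n+\frac{8\theta^2R}{n},\qquad q=\frac{(1-\gamma)\tau^2}{1-\gamma\tau^2},
\]
and assume that $\tau\ne1$ and $\gamma\tau^2<1$. If a $(t,D,R)$-algorithm is run on \eqref{eq:spiked} and outputs a unit vector $w$, then
\[
\E\ip wu^2\le2+\nu\,\frac{\tau q^t-1}{\tau-1}.
\]
\end{theorem}

The rest of this section proves the theorem. We may fix the random seed.

\subparagraph*{Normalizing the Measurements.}
Apply Gram--Schmidt to the measurements as they are made, and pad with zero matrices so that there are exactly $t$ epochs of exactly $R$ steps. We get matrices $M_1,M_2,\dots$, where $M_r$ is a function of $z$ and the first $r-1$ answers. At most $R$ of them are nonzero, and the nonzero ones are orthonormal.

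Put $\beta=\theta/\sqrt{2n}$. After scaling by $\sqrt{n/2}$, the answers are
\[
y_r=\beta\,u\T M_ru+g_r,\qquad g_r=\sqrt{n/2}\,\ip{M_r}W .
\]
When $M_r=0$ we instead let $g_r$ be a fresh standard Gaussian, which the algorithm ignores. Since $M_r$ is orthogonal to the earlier measurements, $g_r$ is a standard Gaussian conditionally on $u$ and $\Pi_{r-1}$. Here $\Pi_r=(z,y_1,\dots,y_r)$. So the joint density of $(u,\Pi_r)$ is proportional to
\[
f_r=\exp\Big(-\frac12\nrm u^2-\frac12\nrm{z-su}^2-\frac12\sum_{i\le r}(y_i-\beta u\T M_iu)^2\Big).
\]

\subparagraph*{The Potential.}
Define
\[
S_r=sg_0+2\beta\sum_{i\le r}g_iM_iu,\qquad F_r=4\beta^2\sum_{i\le r}M_iuu\T M_i,\qquad a_r=\E\nrm{S_r}^2 .
\]
The $M_i$ depend only on $\Pi_r$, so $\nabla_u\log f_r=S_r-u$. Thus $S_r$ is the score of the transcript, and $a_r$ is the trace of its average Fisher information.

The sequence $S_r$ is a square integrable martingale for the filtration generated by $(u,\Pi_r)$. Hence, for $r\le r'$ and every bounded symmetric matrix $Q$ that is a function of $\Pi_r$,
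\begin{equation}\label{eq:mart}
\E[S_{r'}\T QS_{r'}]=\E[S_r\T QS_r]+\E\tr\big(Q(F_{r'}-F_r)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:a}
a_r=s^2n+\E\tr F_r .
\end{equation}

The first lemma says that a known matrix of small trace can be aligned with $u$ only as far as it is aligned with the score. It matters that the last term has coefficient exactly $1$.

\begin{lemma}\label{lem:stein}
Let $K\succeq0$ be a bounded function of $\Pi_r$. Then
\[
\E[u\T Ku]\le2\,\E\tr K+\E[S_r\T KS_r].
\]
\end{lemma}
\begin{proof}
Fix $\Pi_r$. The vector field $u\mapsto f_rKu$ has Gaussian decay, so its divergence integrates to zero. That divergence is $f_r\cdot(\tr K+(S_r-u)\T Ku)$. Integrating over $\Pi_r$ gives
\[
\E[u\T Ku]=\E\tr K+\E[S_r\T Ku].
\]
Now use $2S_r\T Ku\le u\T Ku+S_r\T KS_r$ and rearrange.
\end{proof}

For a subspace $\cL\subseteq\Sym_n$ with orthonormal basis $(B_j)$, define
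\[
\Phi_\cL(X)=\sum_jB_jXB_j .
\]
This does not depend on the basis. For $X\succeq0$ it is positive semidefinite and increases with $\cL$. Using the basis $e_ie_i\T$, $(e_ie_j\T+e_je_i\T)/\sqrt2$, we find for symmetric $X$ that
\begin{equation}\label{eq:phi}
\Phi_{\Sym_n}(X)=\tfrac12\big((\tr X)I+X\big).
\end{equation}

The second lemma says that information about $u$ cannot be concentrated in a fraction of the directions. Write $\rho=4\theta^2R/n$, so that $\nu=s^2n+2\rho$.

\begin{lemma}\label{lem:spread}
Let $\gamma'\in[\gamma,1]$ be a constant. Let $Q$ be a function of $\Pi_r$ with $0\preceq Q\preceq I$ and $\tr Q=\gamma'n$. Then
\[
\E\tr(QF_r)\le\gamma'\tau a_r+\rho .
\]
\end{lemma}
\begin{proof}
We have $\tr(QF_r)=4\beta^2u\T Ku$, where $K=\sum_{i\le r}M_iQM_i$. This matrix satisfies
\[
\tr K\le\sum_i\fro{M_i}^2\le R,\qquad 0\preceq K\preceq\Phi_{\Sym_n}(Q)\preceq\frac{\gamma'n+1}2\,I .
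\]
Since $4\beta^2=2\theta^2/n$, Lemma~\ref{lem:stein} gives $\E\tr(QF_r)\le\rho+\theta^2(\gamma'+1/n)a_r$. Finally, $\theta^2(\gamma'+1/n)\le\gamma'\tau$ because $\gamma'\ge\gamma$.
\end{proof}

We can now bound the progress made in a whole epoch.

\begin{lemma}\label{lem:epoch}
Suppose that an epoch consists of the steps $r+1,\dots,r'$. Then
\[
a_{r'}\le(1+\tau)\nu+\tau^2\big((1-\gamma)a_r+\gamma a_{r'}\big).
\]
\end{lemma}
\begin{proof}
Let $\cL$ be spanned by $M_1,\dots,M_r$ and the subspace chosen for the epoch. Then $\cL$ is a function of $\Pi_r$, it contains $M_1,\dots,M_{r'}$, and $\dim\cL\le D+R$.

Put $Q_0=\frac2{n+1}\Phi_\cL(I)$. By \eqref{eq:phi} we have $0\preceq Q_0\preceq I$. Also $\tr Q_0=\frac2{n+1}\dim\cL\le\gamma n$. Let $Q$ be the convex combination of $Q_0$ and $I$ whose trace is $\gamma n$. It is a function of $\Pi_r$, and $Q_0\preceq Q\preceq I$.

The matrix $K=\sum_{i\le r'}M_i^2$ has trace at most $R$ and satisfies $K\preceq\Phi_\cL(I)\preceq\frac{n+1}2Q$. By \eqref{eq:a} and Lemma~\ref{lem:stein} at time $r'$,
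\begin{equation}\label{eq:step1}
a_{r'}=s^2n+4\beta^2\,\E[u\T Ku]\le s^2n+\rho+\theta^2\Big(1+\frac1n\Big)\E[S_{r'}\T QS_{r'}]\le\nu+\tau\,\E[S_{r'}\T QS_{r'}].
\end{equation}
Because $Q$ was fixed at time $r$, we may apply \eqref{eq:mart}. Using $Q\preceq I$ and then \eqref{eq:a},
\begin{align*}
\E[S_{r'}\T QS_{r'}]&\le a_r-\E\tr(QF_r)+\E\tr(QF_{r'})\\
&=s^2n+\E\tr\big((I-Q)F_r\big)+\E\tr(QF_{r'}).
\end{align*}
Apply Lemma~\ref{lem:spread} to $I-Q$ at time $r$ with $\gamma'=1-\gamma$, and to $Q$ at time $r'$ with $\gamma'=\gamma$. This gives
\[
\E[S_{r'}\T QS_{r'}]\le\nu+\tau\big((1-\gamma)a_r+\gamma a_{r'}\big).
\]
Substituting into \eqref{eq:step1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $a_*=\nu/(1-\tau)$, which may be negative, satisfies $a_*=(1+\tau)\nu+\tau^2a_*$. Subtract this from Lemma~\ref{lem:epoch} and use $\gamma\tau^2<1$. We get
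\[
a_{r'}-a_*\le q\,(a_r-a_*).
\]
Initially $a_0=s^2n\le\nu$, so $a_0-a_*\le-\tau a_*$. After $t$ epochs, therefore, $a_{tR}\le a_*(1-\tau q^t)$. Lemma~\ref{lem:stein} with $K=ww\T$ gives $\E\ip wu^2\le2+a_{tR}$.
\end{proof}

\section{Spectral and Schatten-\texorpdfstring{$p$}{p} LRA}
\subsection{From an Approximation to the Planted Vector}
We first reduce rank $k$ to rank one.

\begin{lemma}\label{lem:pad}
Let $m=n-k+1$, let $A\in\Sym_m$, and put $\widehat A=\diag(A,hI_{k-1})$. Suppose that $V\in\R^{n\times k}$ has orthonormal columns and $\nrm{\widehat A(I-VV\T)}\le\mu<h$. Then $V$ alone determines a unit vector $v\in\R^m$ such that $\nrm{Ax}\le\mu\nrm x$ for all $x\perp v$.
\end{lemma}
\begin{proof}
The kernel of $V\T$ has dimension $m-1$. Every $(x,y)\in\R^m\times\R^{k-1}$ in this kernel satisfies
\[
\nrm{Ax}^2+(h^2-\mu^2)\nrm y^2\le\mu^2\nrm x^2 .
\]
So the map $(x,y)\mapsto x$ is injective on the kernel. Its image is a hyperplane on which $\nrm{Ax}\le\mu\nrm x$. Let $v$ be a unit normal of this hyperplane.
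\end{proof}

When $\varepsilon$ is small, $v$ itself may be orthogonal to the planted vector. The next lemma shows that $O(1/\sqrt\varepsilon)$ Krylov steps repair this, with no logarithmic factor. Its proof is a discrete form of the IMS localization formula \cite{CFKS}.

\begin{lemma}\label{lem:ims}
Let $A$ be symmetric and let $v$ be a unit vector with $x\T Ax\le\mu\nrm x^2$ for all $x\perp v$. Let $\mu_\ell$ be the maximum of $w\T Aw$ over unit vectors in $\cK_\ell=\operatorname{span}(v,Av,\dots,A^{\ell-1}v)$. Then
\[
\lambda_{\max}(A)\le\max(\mu,\mu_\ell)+\frac{\pi^2\nrm A}{4\ell^2}.
\]
\end{lemma}
\begin{proof}
Put $\cK_0=\{0\}$. Let $\phi$ be a unit top eigenvector. Write $\phi=\phi_0+\dots+\phi_\ell$, where $\phi_j\in\cK_{j+1}\cap\cK_j^\perp$ for $j<\ell$ and $\phi_\ell\in\cK_\ell^\perp$. Since $A\cK_j\subseteq\cK_{j+1}$, we have $\phi_i\T A\phi_j=0$ whenever $|i-j|>1$.

With $h=\pi/(2\ell)$, define
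\[
x=\sum_j\sin(jh)\,\phi_j,\qquad y=\sum_j\cos(jh)\,\phi_j .
\]
Then $x\perp v$, $y\in\cK_\ell$ and $\nrm x^2+\nrm y^2=1$. Hence $x\T Ax+y\T Ay\le\max(\mu,\mu_\ell)$. On the other hand,
\[
\phi\T A\phi-x\T Ax-y\T Ay=2(1-\cos h)\sum_{j<\ell}\phi_j\T A\phi_{j+1}\le h^2\nrm A .\qedhere
\]
\end{proof}

\subsection{The Spectral Norm}
We say that a circuit solves an LRA problem if it succeeds with probability at least $2/3$ on every $n\times n$ input. We begin with constant factor approximation.

\begin{theorem}\label{thm:constant}
For every $L\ge1$ there is $c_L>0$ such that the following holds. Let $1\le k\le n/2$. A circuit with $R$ reveals that solves rank-$k$ spectral LRA with approximation factor $L$ has cost at least
\[
c_L\,n^2\log\frac{c_Ln^2}{R+n}.
\]
\end{theorem}
\begin{proof}
We may assume that $n^2/(R+n)$ is large in terms of $L$, since otherwise the bound is vacuous. Let $m=n-k+1\ge n/2$. Draw $A\in\Sym_m$ from \eqref{eq:spiked} with $\theta=24L$ and $s=0$. Run the circuit on $\widehat A=\diag(A,4L\,I_{k-1})$. The matrix $\widehat A-\diag(W,0)$ has rank at most $k$, so
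\begin{equation}\label{eq:opt}
\sigma_{k+1}(\widehat A)\le\nrm W .
\end{equation}

With probability at least $1/2$, the circuit succeeds, $\nrm W\le3$ and $\nrm u^2\ge m/2$. On this event Lemma~\ref{lem:pad} applies with $\mu=3L$. For $x=u-\ip uvv$ we get
\[
3L\nrm x^2\ge x\T Ax\ge\frac\theta m\nrm x^4-3\nrm x^2 .
\]
So $\nrm x^2\le m/4$ and $\ip vu^2\ge m/4$. Therefore $\E\ip vu^2\ge m/8$.

Let $T$ be the cost. Apply Lemma~\ref{lem:simulation} and Theorem~\ref{thm:main} with $\gamma=1/(8\theta^4)$, $D=\lfloor\gamma m^2/4\rfloor$ and $R+n$ measurements. Then $2\le\tau\le2\theta^2$, $\gamma\tau^2\le1/2$ and $1\le q\le8\theta^4$. We obtain
\[
\frac m8\le2+\frac{16\theta^2(R+n)}m\,(8\theta^4)^{1+3T/D}.
\]
Taking logarithms proves the theorem.
\end{proof}

\begin{theorem}\label{thm:spectral}
There is an absolute constant $c_0>0$ such that the following holds. Let $1\le k\le n/2$ and $0<\varepsilon\le1$. A circuit with $R$ reveals that solves rank-$k$ spectral LRA with accuracy $\varepsilon$ has cost at least
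\[
\frac{c_0\,n^2}{\sqrt\varepsilon}\,\log(c_0\Lambda),\qquad\text{where}\quad\Lambda=\frac{n^2\varepsilon^{3/2}}{R+n/\sqrt\varepsilon}.
\]
\end{theorem}
\begin{proof}
For $\varepsilon>10^{-5}$ this follows from Theorem~\ref{thm:constant} with $L=2$. So let $\varepsilon\le10^{-5}$. We may assume that $\Lambda$ exceeds a large absolute constant, and then so does $n\varepsilon^2\ge\Lambda$. Put
\[
m=n-k+1,\qquad\delta=\sqrt{10\varepsilon}\le1/100,\qquad\ell=\lceil10/\delta\rceil .
\]
Draw $A\in\Sym_m$ from \eqref{eq:spiked} with $\theta=1+\delta$ and $s=0$. Run the circuit on $\widehat A=\diag(A,4I_{k-1})$ and form the vector $v$ of Lemma~\ref{lem:pad}. Then use $\ell$ more products with $A$ to find a unit vector $w\in\cK_\ell$ that maximizes $w\T Aw$.

\subparagraph*{The Output Is Correlated with $u$.}
With probability at least $1/2$, the circuit succeeds and the event of Lemma~\ref{lem:outlier} holds. By \eqref{eq:opt}, the error of the circuit is then at most
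\[
(1+\varepsilon)(2+0.1\delta^2)\le\mu:=2+0.4\delta^2 .
\]
The last term in Lemma~\ref{lem:ims} is at most $\pi^2/\ell^2\le0.1\delta^2$. Since $\lambda_{\max}(A)\ge2+0.9\delta^2$, that lemma forces $w\T Aw\ge2+0.8\delta^2$. Hence
\[
\frac\theta m\ip wu^2=w\T Aw-w\T Ww\ge0.7\delta^2 .
\]
It follows that $\E\ip wu^2\ge m\delta^2/3$.

\subparagraph*{Counting Epochs.}
Let $T$ be the cost and let $D=\lfloor m^2/8\rfloor$. Each extra product is one epoch with $m$ measurements. By Lemma~\ref{lem:simulation}, the vector $w$ is the output of a $(t,D,R')$-algorithm with
\[
t\le1+\ell+3T/D,\qquad R'=R+m\ell=O(R+n/\sqrt\varepsilon).
\]
As $\Lambda$ is large, $R'\le m^2/8$ and $2/m\le\delta^2$. So Theorem~\ref{thm:main} applies with $\gamma=1/2$. Its parameters satisfy
\[
1+2\delta\le\tau\le1+2.1\delta,\qquad q=\frac{\tau^2}{2-\tau^2}\le1+11\delta,\qquad\nu\le\frac{9R'}m .
\]
We conclude that
\[
\frac{m\delta^2}3\le2+\frac{5R'}{m\delta}\,e^{11\delta t}.
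\]
Thus $e^{11\delta t}\ge m^2\delta^3/(20R')=\Omega(\Lambda)$. Since $11\delta(1+\ell)\le111$, this gives $33\,\delta T/D\ge\log\Lambda-O(1)$, which is the claim.
\end{proof}

The theorem carries over to sparse inputs. Suppose that the input is a list of $N$ entries and that a rewiring is charged $N$. Place a dense block of side $\lfloor\sqrt N\rfloor$ in a zero matrix. For $k$ at most half of this side, the same bound holds with $n^2$ replaced by $N$.

\subsection{Schatten Norms and the Algorithm of Kacham and Woodruff}
\begin{lemma}\label{lem:pto}
If $V$ satisfies \eqref{eq:lra} for some $1\le p<\infty$, then
\[
\nrm{A(I-VV\T)}\le\min\{(1+\varepsilon)n^{1/p},\ 1+n\varepsilon\}\cdot\sigma_{k+1}(A).
\]
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_{k+1}(A)$ and $E=A(I-VV\T)$. We have $\lp{A-A_k}^p\le n\sigma^p$, which gives the first bound. For the second we argue as in \cite[Section~4.1]{KW24}. Weyl's inequality gives $\sigma_i(E)\ge\sigma_{k+i}(A)$ for all $i$. Therefore
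\[
\nrm E^p-\sigma^p\le\lp E^p-\lp{A-A_k}^p\le n\big((1+\varepsilon)^p-1\big)\sigma^p\le\big((1+n\varepsilon)^p-1\big)\sigma^p .
\]
The last step uses the convexity of $x\mapsto(1+x)^p$.
\end{proof}

\begin{theorem}\label{thm:schatten}
Fix $c>0$, let $n$ be large and let $1\le k\le n/2$. Consider a circuit with $R$ reveals that solves rank-$k$ Schatten-$p$ LRA with accuracy $\varepsilon$.
\begin{enumerate}
\item If $4\log n\le p\le n^{1/2-c}$, $\varepsilon\le1/p$ and $R\le n^{2-c}p^{-3/2}$, then its cost is $\Omega(n^2\sqrt{p\log n})$.
\item If $1\le p<\infty$, $n^{-3/2+c}\le\varepsilon\le1/n$ and $R\le n^{2-c}(n\varepsilon)^{3/2}$, then its cost is $\Omega(n^2\log n/\sqrt{n\varepsilon})$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pto}, the circuit solves spectral LRA with accuracy $4\log n/p$ in the first case and $n\varepsilon$ in the second. In both cases Theorem~\ref{thm:spectral} applies with $\Lambda\ge n^c/2$.
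\end{proof}

To compare with \cite{KW24}, let $p$ and $\varepsilon$ be as in the first case and let $k\le\varepsilon\sqrt n$. Their algorithm runs Block Krylov iteration twice, with depth $O(\sqrt p\log n)$ and block size $O(k/(p\varepsilon))=O(\sqrt n/p)$. It is therefore an adaptive linear circuit of cost $\sqrt p\,n^{2+o(1)}$ with
\[
R=O(n^{3/2}p^{-1/2}\log n)\le n^{2-c/2}p^{-3/2}.
\]
By Theorem~\ref{thm:schatten}, applied with $c/2$, it is optimal up to a factor $n^{o(1)}$.

The second case includes the Frobenius and nuclear norms. It shows that for every $p$, a circuit with $n^{2-\Omega(1)}$ reveals cannot have cost $n^{2+o(1)}$ once $\varepsilon$ is polynomially smaller than $1/n$.

\section{Optimality of Conjugate Gradients}
So far we used Theorem~\ref{thm:main} with $\theta>1$, where it bounds a rate of growth. For $\theta<1$ it bounds the rate of convergence to a fixed point. The solution of one linear system attains that fixed point, and this gives a lower bound for linear solvers.

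\begin{theorem}\label{thm:cg}
Fix $0<c\le1$, let $n$ be large and let $6\cdot10^4\le\kappa\le n^{c/20}$. Consider a circuit with $R\le n^{2-c}$ reveals, whose input is $M\in\Sym_n$ with $I\preceq M\preceq\kappa I$ and whose side input is $b\in\R^n$. Suppose that for all such $M$ and $b$, with probability at least $1-1/n$, it outputs $\widehat x$ with
\[
\nrm{\widehat x-M^{-1}b}\le\nrm{M^{-1}b}/n .
\]
Then its cost is $\Omega(n^2\sqrt\kappa\log n)$.
\end{theorem}
\begin{proof}
Put $\delta=\sqrt{6/\kappa}$, so that $n^{-c/40}\le\delta\le1/100$. Draw $A$ and $z$ from \eqref{eq:spiked} with $\theta=1-\delta$ and $s=n^{-c/8}$. Let $\lambda=\theta+1/\theta$ and $H=\lambda I-W$. Run the circuit on
\[
M=\frac{\lambda I-A}{0.7\delta^2},\qquad b=z .
\]
Write $\zeta=n^{-c/10}$. Each of $s/\delta$, $n^{-1/4}/s$ and $n^{-1/4}/\delta$ is at most $\zeta$.

Let $\xi'=1-\delta/2$. We apply Lemma~\ref{lem:resolvent} to $u/\nrm u$ with $\xi=\theta$ and with $\xi=\xi'$, and to $z/\nrm z$ with $\xi=\theta$. By \eqref{eq:goe} and Chebyshev's inequality, we may also assume that
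\[
\nrm W\le2.01,\qquad\frac{\nrm u^2}n=1\pm n^{-1/4},\qquad\frac{\nrm z^2}{(1+s^2)n}=1\pm n^{-1/4},\qquad|g_0\T H^{-1}u|\le n^{3/4}.
\]
For the last bound, note that given $u$ and $W$ the variance is $\nrm{H^{-1}u}^2=O(n/\delta)$. All of these events hold together with probability $1-O(n^{-1/4})$.

\subparagraph*{The Input Is Valid.}
Let $\lambda'=\xi'+1/\xi'$. The matrix $\lambda'I-W$ is positive definite, and
\[
\frac\theta n\,u\T(\lambda'I-W)^{-1}u\le\theta\xi'+O(n^{-1/4})<1 .
\]
Hence $A\preceq\lambda'I$. Since $\lambda-\lambda'=\delta^2/\theta-\delta^2/(4\xi')\ge0.7\delta^2$, we get $M\succeq I$. Also $\lambda I-A\preceq H\preceq4.1I$, so $M\preceq\kappa I$.

\subparagraph*{The Solution Is Correlated with $u$.}
The vector $x=(\lambda I-A)^{-1}z$ is a multiple of $M^{-1}b$ and satisfies
\begin{equation}\label{eq:x}
x=H^{-1}z+\frac\theta n\ip ux\,H^{-1}u .
\end{equation}
Take the inner product with $u$ and use $u\T H^{-1}u=n(\theta+O(n^{-1/4}))$. This gives
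\[
\ip ux\big(1-\theta^2+O(n^{-1/4})\big)=sn\theta+O(n^{3/4}),\qquad\text{so}\qquad\ip ux=(1+O(\zeta))\frac{sn\theta}{1-\theta^2}.
\]
In particular, the coefficient of $H^{-1}u$ in \eqref{eq:x} is $O(s/\delta)=O(\zeta)$. So $\nrm x\le(1+O(\zeta))\,\theta\sqrt{n/(1-\theta^2)}$.

Let $w=\widehat x/\nrm{\widehat x}$, or any unit vector if $\widehat x=0$. When the circuit succeeds, $w$ is within $2/n$ of $x/\nrm x$. Therefore
\begin{equation}\label{eq:fixed}
\E\ip wu^2\ge(1-O(\zeta))\,\frac{s^2n}{1-\theta^2}.
\end{equation}

\subparagraph*{Counting Epochs.}
Let $T$ be the cost. Apply Lemma~\ref{lem:simulation} and Theorem~\ref{thm:main} with $D=\lfloor n^2/8\rfloor$ and $\gamma=1/2$. Here $\nu=(1+O(\zeta))s^2n$ and $1-\tau=(1-O(\zeta))(1-\theta^2)$. So for some $t\le1+3T/D$,
\[
\E\ip wu^2\le2+(1+O(\zeta))\,\frac{s^2n}{1-\theta^2}\,(1-\tau q^t).
\]
Comparing with \eqref{eq:fixed} gives $q^t=O(\zeta)$. But $q=\tau^2/(2-\tau^2)\ge1-8\delta\ge e^{-9\delta}$. Hence $t=\Omega(\log n/\delta)$, and the theorem follows.
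\end{proof}

Conjugate gradients meets the requirements of the theorem with $O(\sqrt\kappa\log n)$ products. Its cost is $O(n^2\sqrt\kappa\log n)$ and it reveals $O(n\sqrt\kappa\log n)$ values, so the bound is tight.

For positive definite $M$, define the averaged condition number
\[
\bar\kappa_p(M)=\Big(\frac1n\sum_i\big(\lambda_i(M)/\lambda_{\min}(M)\big)^p\Big)^{1/p}.
\]
Derezi\'nski and Sidford \cite{DS} use recursive sketching to solve systems with $\bar\kappa_p(M)=O(1)$ in $n^2\poly(\log n)$ operations, for every constant $p>1/4$. No adaptive linear circuit with $n^{2-\Omega(1)}$ reveals can do this for $p<1/4$.

\begin{corollary}\label{cor:avg}
Fix $0<p<1/4$ and $0<c\le1$. Suppose that a circuit with $R\le n^{2-c}$ reveals solves every positive definite system with $\bar\kappa_p\le2^{1/p}$, in the sense of Theorem~\ref{thm:cg}. Then its cost is $n^{2+\Omega(1)}$.
\end{corollary}
\begin{proof}
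Let $\kappa=n^{c/100}$ and $m=\lfloor n\kappa^{-p}\rfloor$. If $M\in\Sym_m$ and $I\preceq M\preceq\kappa I$, then $\diag(M,I_{n-m})$ has $\bar\kappa_p^p\le1+m\kappa^p/n\le2$. So the circuit solves all such $m\times m$ systems. For large $n$ we have $R\le m^{2-c/2}$ and $\kappa\le m^{c/40}$. Theorem~\ref{thm:cg}, applied with $c/2$, shows that the cost is
\[
\Omega(m^2\sqrt\kappa)=\Omega(n^2\kappa^{1/2-2p}).\qedhere
\]
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:spiked}}\label{app:rmt}
We use the tridiagonal model \cite{Tro,DE}. Given a unit vector independent of $W$, there is an orthonormal basis that starts with this vector and in which $W$ is tridiagonal. The diagonal entries are $d_j\sim N(0,2/n)$. The off-diagonal entries $b_j\ge0$ satisfy $nb_j^2\sim\chi^2_{n-j}$ for $1\le j<n$. Put $b_j=0$ for $j\ge n$. Since $|b_j-1|\le|b_j^2-1|$, for all $j\ge1$ we have
\begin{equation}\label{eq:b}
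\E(b_j-1)^2\le\frac2n+\frac{j^2}{n^2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:outlier}]
The first bound follows from \eqref{eq:goe}. The third follows from $\nrm A\le\nrm W+\theta\nrm u^2/n$.

For the second, start the basis with $u/\nrm u$. Let $x_j=\sqrt{1-\theta^{-2}}\,\theta^{1-j}$ for $j\ge1$. Then
\[
\sum_jx_j^2=1,\qquad\sum_jjx_j^2=\frac1{1-\theta^{-2}}\le\frac1\delta .
\]
The vector $x=(x_1,\dots,x_n)$ has norm at most $1$, and
\[
x\T Ax=\theta\,\frac{\nrm u^2}n\,x_1^2+\sum_{j\le n}d_jx_j^2+\frac2\theta\sum_{j\ge1}b_jx_j^2 .
\]
Replacing $\nrm u^2/n$ and every $b_j$ by $1$, and every $d_j$ by $0$, turns the right hand side into $\theta+1/\theta\ge2+0.99\delta^2$. By \eqref{eq:b}, the expected absolute change is $O(n^{-1/2}+1/(n\delta))=O(n^{-1/2})$. By Markov's inequality, the change exceeds $0.09\delta^2$ with probability $O(1/(\delta^2\sqrt n))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resolvent}]
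Put $h=1-\xi$, so that $\xi+1/\xi\ge2+h^2$. By \eqref{eq:goe}, we have $H\succeq(h^2/2)I$ except with probability $2e^{-nh^4/16}$.

Start the basis with $e$, and let $y=(\xi,\xi^2,\dots,\xi^n)$. With the convention $b_0=1$, the vector $r=Hy-e$ has entries
\[
r_j=(1-b_{j-1})\xi^{j-1}-d_j\xi^j+(1-b_j)\xi^{j+1}.
\]
By \eqref{eq:b},
\[
\E\nrm r^2=O\Big(\frac1{nh}+\frac1{n^2h^3}\Big)=O\Big(\frac1{nh}\Big).
\]
So $\nrm r\le n^{-3/8}h^{-1/2}$ with probability $1-O(n^{-1/4})$. On these events,
\[
\nrm{H^{-1}e-y}\le2n^{-3/8}h^{-5/2}=O(n^{-5/16}).
\]
Finally, $e\T y=\xi$, and $\nrm y=\xi\sqrt{(1-\xi^{2n})/(1-\xi^2)}$ is within $O(1/n)$ of $\xi/\sqrt{1-\xi^2}$.
\end{proof}

\end{document}
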